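\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\partial_x}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
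\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bs}{\widehat b^{s}_{p,\infty}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stochastic KdV via the Miura transform]
{A short proof of global well-posedness for the stochastic KdV equation
with white noise data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the KdV equation on the circle, driven by additive space-time
white noise and started from spatial white noise. Oh, Quastel, and Sosoe
proved that it has a unique global solution, whose law at time $t$ is white
noise of variance $1+t$. We give a short, self-contained proof. After the
Miura transform and one normal form reduction, the equation becomes a
Lipschitz perturbation of the Airy equation, with Lipschitz constants that
involve only spatial norms. These norms are controlled by the explicit law of
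the Galerkin approximations, and Gronwall's inequality gives convergence on
any time interval. The construction uses neither a local theory nor Fourier
restriction norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $\T=\R/(2\pi\Z)$ carry the normalized Lebesgue measure. This paper concerns
the stochastic Korteweg--de Vries equation (SKdV)
\begin{equation}\label{skdv}
du=\K(u)\,dt+dW,\qquad u|_{t=0}=u_0,\qquad\text{where }
\K(u)=-\dx^3u-u\dx u .
\end{equation}
Here $W=\sum_{n\in\Z}\beta_ne^{inx}$ is a cylindrical Wiener process on real
$L^2(\T)$, relative to a filtration $(\F_t)$ satisfying the usual conditions.
The datum $u_0=\sum_{n\in\Z}g_ne^{inx}$ is an $\F_0$-measurable white noise:
the $g_n$, $n\ge0$, are independent standard Gaussians, complex for $n\geq1$,
and $g_{-n}=\overline{g_n}$. We write $\mu_\alpha=\Law(\sqrt\alpha\,u_0)$.
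Almost surely, $u_0\notin H^{-1/2}$, but $u_0$ has finite norm
\[
\|f\|_{\bs}=\sup_{j\ge0}\big\|\jb{n}^s\ft f(n)\big\|_{\ell^p(|n|\sim2^j)}
\]
whenever $sp<-1$.

We first recall what is known without forcing. The Fourier restriction norm
method gives local well-posedness of KdV in $H^s(\T)$ for $s\ge-\frac12$
\cite{B93,KPV}. Below this regularity the flow is not uniformly continuous
\cite{CCT}. Bourgain \cite{B97} reached measures as data by analyzing the
second iterate of the Duhamel formula, and complete integrability yields a
global flow on $H^{-1}(\T)$ \cite{KT06,KV}. This flow preserves white noise
\cite{QV,Oh1}; see \cite{KMV} for the real line.

For SKdV, de Bouard, Debussche, and Tsutsumi \cite{DDT} treated noises
slightly smoother than white, and a recent normal form approach \cite{GOSW}
treats $L^2$-valued noises. Oh \cite{Oh2} solved \eqref{skdv} locally in time
in $\bs$, by extending the analysis of \cite{B97}. Oh, Quastel, and Sosoe
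\cite[Theorem 1.1]{OQS} then proved that this solution is global and has law
$\mu_{1+t}$ at time $t$. Their proof reopens the multilinear estimates of
\cite{B97,Oh2} in $X^{s,b}$-type spaces, adapts them to a truncated equation,
and iterates them over short intervals, following Bourgain's invariant measure
argument \cite{B94}. Our aim is to prove the same theorem without these steps.

Throughout, we fix
\begin{equation}\label{range}
2<p<\infty,\qquad -\frac16-\frac2{3p}<s<-\frac1p .
\end{equation}
With $s=-\frac12+\delta$, this reads $\frac{p-2}{3p}<\delta<\frac{p-2}{2p}$.
This is the range in \cite[Proposition 5.1]{OQS}, except that we do not need
$\delta$ to be small.

At this regularity a uniqueness class has to be specified (compare
\cite{Christ}). In \cite{Oh2,OQS}, the solution is a limit of smooth solutions
and lies in an auxiliary Fourier restriction space. We use a class that
contains such solutions and is simpler to describe. Let $\Pi$ be the projection
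onto mean-zero functions, let $\dx^{-1}f$ be the mean-zero primitive of
$\Pi f$, and let $\|\cdot\|_{\HS}$ be the Hilbert--Schmidt norm from $L^2$ to
$H^{-1}$. Note that $\|\Id\|_{\HS}<\infty$. An \emph{approximate solution} is
an adapted process $v$, continuous in time with values in $C^\infty(\T)$, such
that
\begin{equation}\label{approx}
dv=(\K(v)+f)\,dt+\phi\,dW
\end{equation}
for progressively measurable $f,\phi$ with $\|f\|_{H^{-1}}+\|\phi\|_{\HS}$
almost surely square integrable in time.

\begin{definition}\label{DEF}
Let $\tau$ be a bounded stopping time. An adapted process
$u\in C([0,\tau];H^{-3/4})$ is an \emph{admissible solution} on $[0,\tau]$ if:
\begin{itemize}
\item[(a)] almost surely, $u\in L^\infty([0,\tau];\bs)$ and
$\dx^{-1}u\in L^4([0,\tau];L^\infty)$;
\item[(b)] there are approximate solutions $(v_j,f_j,\phi_j)$, with $v_j$
bounded in probability in $C([0,\tau];H^{-3/4})$, such that, in probability,
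\[
\|v_j(0)-u(0)\|_{H^{-1}}+\int_0^\tau\Big(\|v_j-u\|_{H^{-3/4}}^2
+\|f_j\|_{H^{-1}}^2+\|\phi_j-\Id\|_{\HS}^2\Big)dt\longrightarrow0 .
\]
\end{itemize}
\end{definition}

Let $S(t)=e^{-t\dx^3}$, and let $J_\eps$ be convolution with
$\eps^{-1}\varphi(\cdot/\eps)$, where $\varphi\in C_c^\infty(\R)$ is any
function of integral one.

\begin{theorem}\label{THM}
There is an adapted process $u$, almost surely in $C(\R_+;\bs)$, with
$u(0)=u_0$ and the following properties.
\begin{itemize}
\item[\textup{(i)}] For each $T>0$, $u$ is an admissible solution on $[0,T]$,
and it satisfies the Duhamel formula
\begin{equation}\label{duhamel}
u(t)=S(t)u_0-\frac12\lim_{\eps\to0}\int_0^tS(t-t')\dx(J_\eps u)^2\,dt'
+\int_0^tS(t-t')\,dW(t'),
\end{equation}
where the limit exists in probability in $C([0,T];H^{-2})$.
\item[\textup{(ii)}] Any admissible solution on $[0,\tau]$ with datum $u_0$
almost surely coincides with $u$ on $[0,\tau]$.
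\item[\textup{(iii)}] $\Law(u(t))=\mu_{1+t}$ for every $t\ge0$.
\end{itemize}
\end{theorem}

The local solution of \cite{Oh2} is admissible. Theorem \ref{THM} therefore
contains \cite[Theorem 1.1]{OQS}, with uniqueness understood exactly as it is
there.

\begin{corollary}\label{COR}
Let $\delta=s+\frac12$ be small. The unique maximal solution to \eqref{skdv}
given by \cite{Oh2} is the process $u$ of Theorem \ref{THM}. In particular, it
is global and has law $\mu_{1+t}$ at time $t$.
\end{corollary}

The proof of Theorem \ref{THM} uses nothing from \cite{B97,Oh2,OQS}, and no
well-posedness or invariance result for KdV. Its inputs are It\^o calculus,
Kolmogorov's continuity criterion, Fernique's theorem, and the equivalence of
moments of Gaussian polynomials. We quote \cite{Oh2} only in Corollary
\ref{COR}, to identify the two solutions.

\subsection{Outline of the proof}

The square of $u$ has no meaning at a fixed time. We therefore pass to the
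unknown $r$ defined by the Miura transform $u=\dx r-\frac16\Pi(r^2)$. It has
the regularity of Brownian motion in $x$, and it solves a modified KdV equation
with the classically defined nonlinearity $\dx(r^3)$. One normal form reduction
removes the derivative. What remains is Lipschitz in $L^2$, with a constant
that depends only on $\|r\|_{L^\infty}$ and the decay of $\ft r(n)$. This
gives a stability estimate on intervals of any length (Section
\ref{SEC:stab}). All of the harmonic analysis is in the elementary Lemma
\ref{LEM:mult}.

We apply the stability estimate to the Galerkin approximations. Their law at
each time is an explicit Gaussian, and a quadratic correction turns them into
approximate solutions with small errors (Section \ref{SEC:fin}). The law also
bounds the Lipschitz constant (Section \ref{SEC:prob}). Hence the
approximations form a Cauchy sequence on $[0,T]$, and the same estimate gives
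uniqueness (Section \ref{SEC:conv}).

\medskip\noindent
$\bullet$ \textbf{Reduction to mean zero.}
We use the Galilean transformation of \cite{DDT,Oh2}. Put
$\TT_yf=f(\cdot+y)$ and
\[
c(t)=g_0+\beta_0(t),\qquad X(t)=\int_0^tc\,dt',\qquad
\wt W(t)=\int_0^t\TT_X\,dW .
\]
Then $\wt W$ is again a cylindrical Wiener process. If $v$ solves
\eqref{approx} and $X_v$ is the time integral of its mean, then
$\TT_{X_v}\Pi v$ solves \eqref{approx} with $(f,\phi,W)$ replaced by
$(\TT_{X_v}\Pi f,\TT_{X_v}\Pi\phi\TT_{-X},\wt W)$. Along a sequence as in
Definition \ref{DEF}(b), the means converge to $c$ uniformly in time, in
probability. Conversely, a mean-zero approximate solution
$(\wt v,\wt f,\wt\phi)$ driven by $\wt W$ gives the approximate solution
\begin{equation}\label{gal}
v=c+\TT_{-X}\wt v,\qquad f=\TT_{-X}\wt f,\qquad
\phi=\Id-\Pi+\TT_{-X}\wt\phi\,\TT_X
\end{equation}
driven by $W$. Translations are isometric and strongly continuous on Sobolev
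spaces. Thus $u$ is admissible if and only if $u=c+\TT_{-X}\wt u$, where
$\wt u$ is admissible for the mean-zero problem, in which $\Pi$ replaces $\Id$.

Conditioning on $(g_0,\beta_0)$ shows that $(\Pi u_0,\Pi\wt W)$ is independent
of $(g_0,\beta_0)$. The solution $\wt u$ that we construct is a function of
$(\Pi u_0,\Pi\wt W)$, and white noise is translation invariant. Hence (iii) for
$u$ follows from its mean-zero version. Our proofs of time continuity and of
\eqref{duhamel} will be unaffected by \eqref{gal}.

From now on we treat the mean-zero problem, and write $u_0$, $W$ for
$\Pi u_0$, $\wt W$. We denote the mean-zero subspaces by $L_0^2$ and $H_0^s$,
and the $L^q(\T)$-norm by $\|\cdot\|_q$. The projections onto $1\le|n|\le N$
and $|n|>N$ are $P_N$ and $P_N^\perp$, and $\{e_k\}$ is the real trigonometric
orthonormal basis of $L^2(\T)$.

\begin{remark}
Several ingredients are borrowed. The Gaussian law of the Galerkin
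approximations (Lemma \ref{LEM:law}), and its use in place of a conservation
law, are from \cite{OQS}. The invertibility of the Miura transform on $L_0^2$
is due to Korotyaev \cite{Kor} and to Kappeler and Topalov \cite{KT05}. This
transform was applied to white noise in \cite{CM,QV} and to truncated KdV flows
in \cite{CKSTT}. A related change of unknown underlies the $H^{-1}$ difference
estimates of \cite{KV,KMV}. The normal form reduction, including its
restriction to high frequencies, follows \cite{TT,BIT,KO}, and Bourgain
\cite{B94} already used the decay of $\ft r(n)$ for modified KdV. The
commutator estimate in Section \ref{SEC:conv} is that of Constantin, E, and
Titi \cite{CET}. We prove each of these in the form we need. What we add is the
stability estimate in terms of spatial norms (Proposition \ref{PROP:stab}) and
its combination with the corrected Galerkin approximations (Lemma
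\ref{LEM:corr}).
\end{remark}

\begin{remark}
The Miura transform is particular to KdV, so our argument is less portable than
that of \cite{OQS}. We also do not pursue the growth rates as $t\to\infty$
that are recorded in \cite[Remark 5.2]{OQS}.
\end{remark}

\section{Galerkin approximations and their correction}\label{SEC:fin}

Consider the following SDE on $P_NL^2\cong\R^{2N}$:
\begin{equation}\label{galerkin}
du_N=\big(-\dx^3u_N-\tfrac12\dx P_N(u_N^2)\big)dt+P_NdW,\qquad
u_N(0)=P_Nu_0 .
\end{equation}

\begin{lemma}\label{LEM:law}
The solution $u_N$ is global, and $u_N(t)$ has the law of
$\sqrt{1+t}\,P_Nu_0$.
\end{lemma}

\begin{proof}
Let $V$ be the drift. Integration by parts gives $V(y)\cdot y=0$. The
derivative $h\mapsto-\dx^3h-\dx P_N(yh)$ of $V$ has diagonal entries $in^3$ in
the Fourier basis, so $\dv V=0$. By It\^o's formula, $\|u_N\|_2^2-2Nt$ is a
local martingale, so there is no explosion.

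Multiplying $V$ by a smooth radial cutoff preserves both properties of $V$, and
does not change the solution before it leaves a large ball. We may thus assume
$V\in C_c^\infty$. Given $F\in C_c^\infty$, the function
$h(t,y)=\E[F(u_N(T))\mid u_N(t)=y]$ has bounded derivatives and solves
$\partial_th+\frac12\Delta h+V\cdot\nabla h=0$. The centered Gaussian density
$\gamma_t$ with covariance $(1+t)\Id$ satisfies
$\partial_t\gamma_t=\frac12\Delta\gamma_t$ and $\dv(\gamma_tV)=0$. Hence
$\int h(t)\gamma_t$ is constant, that is, $\E F(u_N(T))=\int F\gamma_T$.
\end{proof}

The error $\frac12\dx P_N^\perp(u_N^2)$ made in \eqref{galerkin} is not small
in $H^{-1}$. We remove it by setting
\[
U_N=\dx^{-1}u_N,\qquad z_N=-\tfrac16P_N^\perp(U_N^2),\qquad v_N=u_N+z_N .
\]

\begin{lemma}\label{LEM:corr}
The process $v_N$ is an approximate solution. For $t\le T$, $N\geq 2$, and
$1\le m<\infty$, its coefficients satisfy
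\[
\Big\|\,\|z_N(t)\|_2+\|f_N(t)\|_{H^{-1}}+\|\phi_N(t)-\Pi\|_{\HS}
\Big\|_{L^m(\Omega)}\les_{m,T}\sqrt{\frac{\log N}N}.
\]
\end{lemma}

\begin{proof}
We have $\dx^3(U_N^2)=2U_N\dx^3U_N+3\dx(u_N^2)$. The It\^o correction
$\sum_k(\dx^{-1}P_Ne_k)^2$ to $U_N^2$ is constant in $x$, so $P_N^\perp$
annihilates it. Therefore
\[
dz_N=\Big(-\dx^3z_N-\tfrac12\dx P_N^\perp(u_N^2)
+\tfrac16P_N^\perp\big(U_NP_N(u_N^2)\big)\Big)dt
-\tfrac13P_N^\perp\big(U_N\dx^{-1}P_NdW\big).
\]
Adding \eqref{galerkin} gives \eqref{approx} with
\[
f_N=\tfrac12\dx(2u_Nz_N+z_N^2)+\tfrac16P_N^\perp\big(U_NP_N(u_N^2)\big),\qquad
\phi_Nh=P_Nh-\tfrac13P_N^\perp\big(U_N\dx^{-1}P_Nh\big).
\]
By Lemma \ref{LEM:law}, the squares of the three norms in the statement are
polynomials of bounded degree in Gaussian variables. All moments of such
polynomials are equivalent, so we may take $m=2$. The bound for $\phi_N$
follows from $\|\phi_N-\Pi\|_{\HS}^2\les N^{-1}+N^{-2}\|U_N\|_2^2$.

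The Fourier coefficients of $U_N^2$ and $U_NP_N(u_N^2)$ at $n=N+j$,
$1\le j\le N$, are sums over two, respectively three, frequencies of size at
most $N$ that add up to $n$. No two of them cancel, since $n>N$. The frequency
of each factor $U_N$ is at least $j$, and in $U_N^2$ one of the two frequencies
is at least $N/2$. Wick's formula thus gives
\[
\E|\ft z_N(n)|^2\les\frac1{N^2}\sum_{n_1\ge j}\frac1{n_1^2}\les\frac1{N^2j},
\qquad
\E\big|\ft{U_NP_N(u_N^2)}(n)\big|^2\les N\sum_{n_1\ge j}\frac1{n_1^2}
\les\frac Nj .
\]
Both coefficients vanish for $n>2N$. Summing over $j$ bounds $z_N$ and the
cubic term in $f_N$. By translation invariance of the law,
$\E|z_N(x)|^2\les N^{-2}\log N$ and $\E|u_N(x)|^2\les N$ for each $x$. The
Cauchy--Schwarz inequality and the equivalence of moments then give
$\E\|2u_Nz_N+z_N^2\|_2^2\les N^{-1}\log N$.
\end{proof}

\section{Stability in the Miura variable}\label{SEC:stab}

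\subsection{The Miura transform}

Since $L^1\subset H^{-3/4}$, the formula
\[
M(r)=\dx r-\tfrac16\Pi(r^2)
\]
defines a quadratic polynomial $M:L_0^2\to H_0^{-1}$. Its derivative is
$DM(r)h=\dx h-\frac13\Pi(rh)$.

\begin{lemma}\label{LEM:miura}
\textup{(i)} $DM(r)$ is invertible. Its inverse $A(r):H_0^{-1}\to L_0^2$ has
norm at most $Ce^{C\|r\|_2}$, and $A$ is Lipschitz on bounded sets.

\textup{(ii)} $M$ is a smooth diffeomorphism. Its inverse $R$ is Lipschitz on
bounded sets, and $\|R(u)\|_2\le\|\dx^{-1}u\|_\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be the multiple of $\exp(-\frac13\dx^{-1}r)$ with $\int\psi=1$, so
that $\psi'=-\frac13r\psi$.

(i) Suppose $DM(r)h=F'$ with $F\in L_0^2$. Then $g=h-F$ satisfies
$(\psi g)'=\psi(\frac13rF-\kappa)$ for a constant $\kappa$, and integration
gives $\kappa=\frac13\int\psi rF$. Hence
$\|(\psi g)'\|_1\le\|\psi\|_\infty\|r\|_2\|F\|_2$. The function $g$ is
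continuous with mean zero, so it vanishes somewhere. It follows that
$\|h\|_2\le Ce^{C\|r\|_2}\|F\|_2$. As $DM(r)$ is a compact perturbation of
$\dx$, it is invertible. The resolvent identity gives the Lipschitz bound.

(ii) Let $u=M(r)$ and $U=\dx^{-1}u$. Pairing $U'=M(r)$ with $\psi$ yields
\[
\|r\|_2^2=\int(2Ur-r^2)\psi\le\int U^2\psi\le\|U\|_\infty^2 .
\]
With $Q=\int r^2\psi$ we have
$\|\psi\|_\infty\les1+\|\psi'\|_1\les1+Q^{1/2}$, so the same identity gives
\[
\|r\|_2^2\le2\|U\|_2\|\psi\|_\infty^{1/2}Q^{1/2}-Q\les1+\|U\|_2^4 .
\]
Since $M$ is quadratic,
$r-\wt r=A\big(\frac{r+\wt r}2\big)(M(r)-M(\wt r))$. Thus $M$ is injective, its
inverse is Lipschitz on bounded sets, and its range is closed. If $u$ is smooth
and $y>0$ is the periodic ground state of $-\dx^2-\frac u6$, then
$M(-6y'/y)=u$. So $M$ is onto, and $R$ is smooth by the inverse function
theorem.
\end{proof}

For $r=R(u)$ we have
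\begin{equation}\label{rU}
r=\dx^{-1}u+\tfrac16\dx^{-1}(r^2),\qquad
\|\dx^{-1}(r^2)\|_\infty+\sup_n\big|\ft{r^2}(n)\big|\les\|r\|_2^2 .
\end{equation}
In particular, $R$ preserves smoothness, and it is Lipschitz on bounded sets
from $H_0^{-3/4}$ to $H_0^{1/4}\subset L^4$. For smooth $r$, expanding both
sides verifies Miura's identity
\begin{equation}\label{miura}
\K(M(r))=DM(r)\big(-\dx^3r+\dx\CC(r)\big),\qquad
\CC(r)=\tfrac1{18}\big(r^3-3\|r\|_2^2\,r\big).
\end{equation}
Moreover, $DR(u)=A(r)$ and $D^2R(u)[h,h]=\frac13A(r)\Pi\big((A(r)h)^2\big)$. By
It\^o's formula, if $v$ is an approximate solution, then $r=R(v)$ solves
\begin{equation}\label{mkdv}
dr=\big(-\dx^3r+\dx\CC(r)+A(r)f+a(r,\phi)\big)dt+A(r)\phi\,dW,
\end{equation}
where
\[
a(r,\phi)=\tfrac16A(r)\Pi\sum_k(A(r)\phi e_k)^2,\qquad
\|a(r,\phi)\|_2\le Ce^{C\|r\|_2}\|\phi\|_{\HS}^2 .
\]
By Lemma \ref{LEM:miura}, $a$ is quadratic in $\phi$ and Lipschitz in $r$ on
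bounded subsets of $L^2_0$. For rough $r$ we read \eqref{mkdv} one Fourier
coefficient at a time. We shall solve it in the class defined by
\[
\|r\|_Z=\|r\|_{\ft b^{s+1}_{p,\infty}},\qquad
\|r\|_{Z_t}=\sup_{t'\le t}\|r(t')\|_Z+\|r\|_{L^4([0,t];L^\infty)} .
\]

\begin{lemma}\label{LEM:closed}
If $u$ is admissible on $[0,\tau]$, then $r=R(u)\in C([0,\tau];L_0^2)$ solves
\eqref{mkdv} with $(f,\phi)=(0,\Pi)$, and $\|r\|_{Z_\tau}<\infty$ almost surely.
\end{lemma}

\begin{proof}
The bound follows from Definition \ref{DEF}(a), \eqref{rU}, and $sp<-1$. Let
$r_j=R(v_j)$, with $v_j$ as in Definition \ref{DEF}(b). In probability, the
$r_j$ are bounded in $L^\infty_tL^4_x$, converge to $r$ in $L^2_tL^4_x$, and
satisfy $r_j(0)\to r(0)$ in $L^2$. Consequently, again in probability,
\begin{itemize}
\item $\CC(r_j)\to\CC(r)$ in $L^1_tL^1_x$;
\item $A(r_j)f_j+a(r_j,\phi_j)\to a(r,\Pi)$ in $L^1_tL^2_x$;
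\item $A(r_j)\phi_j\to A(r)\Pi$ in $L^2_t$, in the Hilbert--Schmidt norm on
$L^2$.
\end{itemize}
We can thus pass to the limit in the integrated form of \eqref{mkdv}. This
gives the equation for almost every $t$, and then for every $t$ by continuity.
\end{proof}

\subsection{Normal form reduction}

Put $\eta=-s-\frac1p$ and $\sigma=s+1-2\eta$. Condition \eqref{range} gives
$0<\eta<\frac16$ and $\frac12<\sigma<1$. Let
$\|f\|_Y=\sup_n\jb{n}^\sigma|\ft f(n)|$; we use the same notation for
sequences. We have
\[
|\ft r(n)|\le\jb{n}^{-s-1}\|r\|_Z,\qquad
\sum_{|n|\le K}|\ft r(n)|\les K^\eta\|r\|_Z ,
\]
the latter by H\"older's inequality. Decomposing according to the dyadic size
$K$ of the largest frequency, we obtain
\[
\sum_{n_1+n_2+n_3=n}|\ft r(n_1)\ft r(n_2)\ft r(n_3)|
\les\sum_{K\gtrsim\jb n}K^{-s-1+2\eta}\|r\|_Z^3\les\jb{n}^{-\sigma}\|r\|_Z^3 .
\]
Hence
\begin{equation}\label{prod}
\|r\|_2\les\|r\|_Y\le\|r\|_Z,\qquad\|\CC(r)\|_Y\les\|r\|_Z^3 .
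\end{equation}

For $n_1+n_2+n_3+n_4=0$, set $n_*=\max_j|n_j|$ and
$D=|(n_1+n_2)(n_1+n_3)(n_1+n_4)|$. Both are symmetric in the four frequencies.

\begin{lemma}\label{LEM:mult}
For nonnegative sequences $f_j$, with sums taken over $n_1+\dots+n_4=0$ and
$D\ne0$, we have
\begin{align}
\sum\frac{n_*}D\prod_{j=1}^4f_j(n_j)&\les\prod_{j=1}^4\|f_j\|_{\ell^2},
\label{mult1}\\
\sum\frac{n_*^2}D\prod_{j=1}^4f_j(n_j)&\les
\|f_1\|_{\ell^2}\|f_2\|_{\ell^2}\|f_3\|_Y\|f_4\|_Y .\label{mult2}
\end{align}
\end{lemma}

\begin{proof}
Let $1\le k_1\le k_2\le k_3$ be the three factors of $D$ in increasing order,
and let $\nu=\min_j|n_j|$. Each $2n_j$ has the form $\pm k_1\pm k_2\pm k_3$.
Hence $n_*\les k_3\les\max(k_2,\nu)$.

For \eqref{mult1}, we use $n_*/D\les(k_1k_2)^{-1}$. By symmetry it suffices to
treat the multiplier $|n_1+n_2|^{-1}|n_1+n_3|^{-1}$. Apply the Cauchy--Schwarz
inequality to the two factors
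\[
\frac{f_1(n_1)f_4(n_4)}{|n_1+n_2|}\qquad\text{and}\qquad
\frac{f_2(n_2)f_3(n_3)}{|n_1+n_3|},
\]
summing the square of the first over $(n_1,n_4,n_2)$ and the square of the
second over $(n_2,n_3,n_1)$.

For \eqref{mult2}, since $2\sigma>1$, we have
\[
\frac{n_*^2}D\les\frac1{k_1}\max\Big(1,\frac\nu{k_2}\Big)
\le\frac1{k_1}+\frac{\nu^{2\sigma}}{k_1k_2^{2\sigma}}
\le\frac1{k_1}+\frac{\nu^{2\sigma}}{(k_1k_2)^{\sigma+1/2}} .
\]
For the second term, use $\nu^{2\sigma}f_3(n_3)f_4(n_4)\le\|f_3\|_Y\|f_4\|_Y$.
Once the two smaller pair sums $n_1+n_j$ are fixed, any one frequency determines
the others, so $\sum f_1(n_1)f_2(n_2)\le\|f_1\|_{\ell^2}\|f_2\|_{\ell^2}$. The
remaining sum over $k_1,k_2$ converges, since $\sigma+\frac12>1$.

The first term contributes at most three sums of the form
\[
\sum_{k\ne0}\frac1{|k|}(f_1*f_i)(k)\,(f_j*f_l)(-k),\qquad\{i,j,l\}=\{2,3,4\}.
\]
Choose $q\in(\frac1\sigma,2)$, so that $Y\subset\ell^q$. By the Young and
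H\"older inequalities, the product of the two convolutions lies in
$\ell^{q/(2-q)}$. This exponent is finite, so $|k|^{-1}$ lies in the dual
space.
\end{proof}

Let $\Phi=3(n_1+n_2)(n_1+n_3)(n_2+n_3)$, which equals
$n^3-n_1^3-n_2^3-n_3^3$ when $n=n_1+n_2+n_3$. Write $\sum^*$ for the sum over
$n_1+n_2+n_3=n$ with $\Phi\ne0$. By inclusion--exclusion, for $n\ne0$,
\begin{equation}\label{res}
\ft{\CC(r)}(n)=\frac1{18}{\sum}^*\ft r(n_1)\ft r(n_2)\ft r(n_3)
-\frac16|\ft r(n)|^2\ft r(n).
\end{equation}
Define a symmetric trilinear map $B$ and a cubic map $B_0$ by
\[
\ft{B(h_1,h_2,h_3)}(n)={\sum}^*\frac n{18\Phi}\ft h_1(n_1)\ft h_2(n_2)
\ft h_3(n_3),\qquad
\ft{B_0(r)}(n)=-\frac{in}6|\ft r(n)|^2\ft r(n).
\]
For $L\ge1$, put
\begin{align*}
\Theta(r)&=r+P_L^\perp B(r,r,r),\\
G(r)&=P_L\dx\CC(r)+P_L^\perp\big(B_0(r)+3B(r,r,\dx\CC(r))\big).
\end{align*}
By \eqref{mult1} and duality, $\Theta$ is a continuous cubic polynomial on
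$L_0^2$.

\begin{lemma}\label{LEM:lip}
Given $\Lambda\ge1$, there is $L=L(\Lambda)$ such that, whenever
$\|r\|_Z,\|\wt r\|_Z\le\Lambda$,
\begin{align}
\tfrac12\|r-\wt r\|_2&\le\|\Theta(r)-\Theta(\wt r)\|_2\le\tfrac32\|r-\wt r\|_2,
\label{lip1}\\
\|G(r)-G(\wt r)\|_2&\les_\Lambda
\big(1+\|r\|_\infty^2+\|\wt r\|_\infty^2\big)\|r-\wt r\|_2 .\label{lip2}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=r-\wt r$. By \eqref{mult2} and duality, both $\dx B(h_1,h_2,h_3)$ and
$B(h_1,h_2,\dx h_3)$ are bounded in $L^2$ when any one argument $h_j$ is in
$L^2$ and the other two are in $Y$. Therefore
\[
\big\|P_L^\perp\big(B(r,r,r)-B(\wt r,\wt r,\wt r)\big)\big\|_2
\les L^{-1}\Lambda^2\|\rho\|_2 ,
\]
which gives \eqref{lip1} for large $L$. For \eqref{lip2}, we have
\[
\|\CC(r)-\CC(\wt r)\|_2\les(\|r\|_\infty^2+\|\wt r\|_\infty^2)\|\rho\|_2,
\qquad\|B_0(r)-B_0(\wt r)\|_2\les\Lambda^2\|\rho\|_2,
\]
the latter since $2\sigma>1$. The difference of the quintic terms is three
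times
\[
B\big(\rho,r+\wt r,\dx\CC(r)\big)
+B\big(\wt r,\wt r,\dx(\CC(r)-\CC(\wt r))\big),
\]
and it is controlled by the bound on $B$ together with \eqref{prod}.
\end{proof}

\begin{lemma}\label{LEM:nf}
Let $r\in C([0,\tau];L_0^2)$ solve \eqref{mkdv}, with
$\|r\|_{Z_\tau}<\infty$ almost surely. Then
\begin{equation}\label{nf}
d\Theta(r)=\big(-\dx^3\Theta(r)+G(r)+H(r,f,\phi)\big)dt
+D\Theta(r)A(r)\phi\,dW,
\end{equation}
where
\[
H(r,f,\phi)=D\Theta(r)\big(A(r)f+a(r,\phi)\big)
+\tfrac12\sum_kD^2\Theta(r)[A(r)\phi e_k,A(r)\phi e_k].
\]
\end{lemma}

\begin{proof}
For $|n|\le L$, the $n$-th coefficient of \eqref{nf} is that of \eqref{mkdv}.
For $|n|>L$, apply It\^o's formula to the $n$-th coefficient of
$B(P_Kr,P_Kr,P_Kr)$ and let $K\to\infty$. By \eqref{prod}, the estimate
preceding it, and Lemma \ref{LEM:mult}, all the sums converge absolutely. The
bounds are integrable in time, and square integrable for the stochastic term,
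so dominated convergence applies. The term $-\dx^3r$ in \eqref{mkdv}
contributes
\[
{\sum}^*\frac{in(n^3-\Phi)}{18\Phi}\ft r(n_1)\ft r(n_2)\ft r(n_3)
=in^3\ft{B(r,r,r)}(n)-\frac{in}{18}{\sum}^*\ft r(n_1)\ft r(n_2)\ft r(n_3).
\]
By \eqref{res}, the last sum combines with $\dx\CC(r)$ in the equation for $r$
to leave $B_0(r)$. The term $\dx\CC(r)$ in \eqref{mkdv} contributes
$3B(r,r,\dx\CC(r))$. The remaining terms give $H$ and the stochastic integral.
\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{PROP:stab}
Let $\tau\le T$ be a stopping time. For $j\geq1$, let
$r_j,\wt r_j\in C([0,\tau];L_0^2)$ be adapted solutions to \eqref{mkdv} with
coefficients $(f_j,\phi_j)$ and $(\wt f_j,\wt\phi_j)$. Put
\[
\EE_j=\|f_j\|_{H^{-1}}+\|\wt f_j\|_{H^{-1}}+\|\phi_j-\Pi\|_{\HS}
+\|\wt\phi_j-\Pi\|_{\HS}.
\]
Suppose that $\|r_j\|_{Z_\tau}+\|\wt r_j\|_{Z_\tau}$ is bounded in probability,
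and that $\|r_j(0)-\wt r_j(0)\|_2+\int_0^\tau\EE_j^2\,dt\to0$ in probability.
Then $\sup_{t\le\tau}\|r_j(t)-\wt r_j(t)\|_2\to0$ in probability.
\end{proposition}

\begin{proof}
We drop the index $j$ and put $\rho=r-\wt r$. Fix $\Lambda\geq1$, take
$L=L(\Lambda)$, and define the stopping time
\[
\theta=\tau\wedge\inf\Big\{t:\|r\|_{Z_t}+\|\wt r\|_{Z_t}>\Lambda\ \text{ or }
\int_0^t\EE^2dt'>1\Big\}.
\]
We work on $\Omega_0=\{\theta>0\}\in\F_0$. There
$\|r\|_{Z_\theta},\|\wt r\|_{Z_\theta}\le\Lambda$, because the $Z$-norm is lower
semicontinuous on $L^2$.

The function $H$ is linear in $f$ and quadratic in $\phi$, with coefficients
that are Lipschitz in $r$ on bounded subsets of $L_0^2$. Compare each of
$(f,\phi)$ and $(\wt f,\wt\phi)$ with $(0,\Pi)$, and use \eqref{lip2}. On
$[0,\theta]$, the two drifts $G+H$ in \eqref{nf} then differ in $L^2$ by at
most
\[
C_\Lambda\big(1+\|r\|_\infty^2+\|\wt r\|_\infty^2\big)\|\rho\|_2
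+C_\Lambda(\EE+\EE^2).
\]
Likewise, the two diffusion coefficients differ by at most
$C_\Lambda(\|\rho\|_2+\EE)$ in the Hilbert--Schmidt norm on $L^2$.

Apply the unitary operator $S(-t)$ to \eqref{nf}, which removes the term
$-\dx^3\Theta$, and subtract the two equations. We estimate the drift by the
Cauchy--Schwarz inequality in time, using the $L^4_tL^\infty_x$-bound and
$\int_0^\theta\EE^2\le1$. We estimate the martingale by Doob's inequality. In
view of \eqref{lip1}, the bounded function
$\Delta(t)=\E\big[\mathbf 1_{\Omega_0}\sup_{t'\le t\wedge\theta}
\|\rho(t')\|_2^2\big]$ satisfies
\[
\Delta(t)\les_{\Lambda,T}
\E\Big[\mathbf 1_{\Omega_0}\Big(\|\rho(0)\|_2^2+\int_0^\theta\EE^2dt'\Big)\Big]
+\int_0^t\Delta(t')\,dt' .
\]
The first term tends to zero as $j\to\infty$, by bounded convergence. By
Gronwall's inequality, so does $\Delta(T)$. Finally,
$\limsup_j\PP(\theta<\tau)\to0$ as $\Lambda\to\infty$.
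\end{proof}

\section{Uniform bounds from the Gaussian law}\label{SEC:prob}

Let $r_N=R(v_N)$, with $v_N$ as in Section \ref{SEC:fin}.

\begin{proposition}\label{PROP:bound}
Let $T>0$ and $m\geq4$. For all $N\ge N_0(m,T)$, we have
\[
\E\int_0^T\|r_N(t)\|_\infty^4\,dt
+\E\sup_{t\le T}\,\sup_{n\ne0}|n|^{m-8}|\ft r_N(n,t)|^m\les_{m,T}1 .
\]
\end{proposition}

\begin{proof}
We begin with a fixed time $t\le T$. By Lemma \ref{LEM:law}, $U_N(t)$ has the
law of $\sqrt{1+t}\,P_N\dx^{-1}u_0$. The function $\dx^{-1}u_0$ is a multiple
of a Brownian bridge minus its mean, and $P_N\dx^{-1}u_0$ is a conditional
expectation of it. Fernique's theorem and Jensen's inequality therefore give
$\E\exp(c_T\|U_N(t)\|_\infty^2)\les1$, for some $c_T>0$ independent of $N$. By
Lemma \ref{LEM:miura}(ii) and the Cauchy--Schwarz inequality in frequency,
\[
\|r_N\|_2\le\|\dx^{-1}v_N\|_\infty\le\|U_N\|_\infty+CN^{-1/2}\|U_N\|_\infty^2 .
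\]
Thus any given exponential moment of $\|r_N(t)\|_2$ is bounded, uniformly for
large $N$. Put $\xi_n(t)=n\ft r_N(n,t)$. By \eqref{rU} and
$|\ft z_N(n)|\le\|U_N\|_2^2$, all moments of $\|r_N(t)\|_\infty$ and of
$\xi_n(t)$ are also bounded, uniformly in $n$ and large $N$. This proves the
first bound.

We insert these moment bounds and Lemma \ref{LEM:corr} into \eqref{mkdv}. The
drift and the diffusion coefficient of $\xi_n$ are then $O(|n|^3)$ in
$L^m(\Omega)$. By the Burkholder--Davis--Gundy inequality,
\[
\|\xi_n(t)\|_{L^m(\Omega)}\les1,\qquad
\|\xi_n(t)-\xi_n(t')\|_{L^m(\Omega)}\les|n|^3|t-t'|^{1/2}.
\]
Kolmogorov's criterion, after rescaling, gives $\E\sup_I|\xi_n|^m\les1$ on each
interval $I\subset[0,T]$ of length at most $n^{-6}$. Hence
$\E\sup_{[0,T]}|\xi_n|^m\les n^6$. Multiply by $n^{-8}$ and sum over $n$.
\end{proof}

\section{Passage to the limit}\label{SEC:conv}

\begin{proof}[Proof of Theorem \ref{THM}]
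$\bullet$ \textbf{Step 1: Construction and law.}
Fix $T$, and choose $m$ so large that $\kappa=8/m<\eta$. Then
$\jb n^{s+\kappa}\in\ell^p$ and $\jb n^{\kappa-3/4}\in\ell^2$. By Proposition
\ref{PROP:bound},
\begin{equation}\label{decay}
\sup_{t\le T}|\ft r_N(n,t)|\le\Xi_N|n|^{\kappa-1},\qquad\E\,\Xi_N^m\les1,
\end{equation}
and $\|r_N\|_{Z_T}$ is bounded in probability. By Lemma \ref{LEM:corr}, the
errors $f_N$ and $\phi_N-\Pi$ tend to zero in the sense required by Proposition
\ref{PROP:stab}, and $r_N(0)\to R(u_0)$ in $L^2$ in probability. Applying that
proposition to any two subsequences, we find that $r_N$ is Cauchy in
probability in $C([0,T];L_0^2)$. The limits for different $T$ are consistent,
and they define an adapted process $r$ on $\R_+$. Set $u=M(r)$.

By Fatou's lemma, $r$ also satisfies \eqref{decay}. Hence $|\ft v_N(n,t)|$ and
$|\ft u(n,t)|$ are bounded on $[0,T]$ by $|n|^\kappa$ times random constants
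that are bounded in probability. Each coefficient of $u$ is continuous in time,
and is the uniform limit in probability of the corresponding coefficient of
$v_N$. By our choice of $\kappa$, it follows that
$u\in C([0,T];\bs)$ almost surely, and that $v_N\to u$ in probability in
$C([0,T];H^{-3/4})$.

Since $z_N(t)\to0$, Lemma \ref{LEM:law} shows that $u(t)$ has the law of
$\sqrt{1+t}\,u_0$. This proves (iii). In particular, $\dx^{-1}u(t)$ has the
regularity of a Brownian bridge, and Fubini's theorem gives
\begin{equation}\label{holder}
\dx^{-1}u\in L^q([0,T];C^{2/5}(\T))\quad\text{almost surely, for every }
q<\infty .
\end{equation}
Thus $u$ is admissible, with approximating sequence $v_N$.

\medskip\noindent
$\bullet$ \textbf{Step 2: Uniqueness.}
Let $u^1$ and $u^2$ be admissible on $[0,\tau]$ with the same datum, which need
not be white noise. By Lemma \ref{LEM:closed}, Proposition \ref{PROP:stab}
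applies to the constant sequences $R(u^1)$ and $R(u^2)$. Hence $u^1=u^2$. This
proves (ii).

\medskip\noindent
$\bullet$ \textbf{Step 3: The Duhamel formula.}
By Lemma \ref{LEM:closed}, $r$ solves \eqref{mkdv} with $(f,\phi)=(0,\Pi)$. Put
\begin{gather*}
a=a(r,\Pi),\qquad\Gamma=A(r)\Pi,\qquad r_\eps=J_\eps r,\\
w_\eps=M(r_\eps),\qquad Q_\eps=J_\eps\CC(r)-\CC(r_\eps).
\end{gather*}
By It\^o's formula and \eqref{miura}, $w_\eps$ solves \eqref{approx} with
$\phi_\eps=DM(r_\eps)J_\eps\Gamma$ and
\[
f_\eps=DM(r_\eps)\dx Q_\eps
+\Big\{DM(r_\eps)J_\eps a-\tfrac16\Pi\sum_k(J_\eps\Gamma e_k)^2\Big\}.
\]
Almost surely, $w_\eps\to u$ in $C([0,T];H^{-1})$. Moreover, $\phi_\eps\to\Pi$
in $\|\cdot\|_{\HS}$, and the expression in braces tends to zero in $H^{-1}$ by
the definition of $a$. These two limits hold at each time, with bounds uniform
on $[0,T]$.

Let $h(t)=1+\|r(t)\|_{C^{2/5}}$. By \eqref{rU} and \eqref{holder},
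$h\in L^4([0,T])$ almost surely. Expand $r(y)^k$ about $r_\eps(x)$ and average
against the kernel of $J_\eps$. The linear term drops out, which gives
\[
\|J_\eps(r^k)-r_\eps^k\|_\infty\les\eps^{4/5}h^k\quad(k=2,3).
\]
We also have $\|\dx r_\eps\|_\infty\les\eps^{-3/5}h$. Since
$\|r\|_2^2-\|r_\eps\|_2^2=\int(J_\eps(r^2)-r_\eps^2)$, we obtain
$\|Q_\eps\|_\infty\les\eps^{4/5}h^3$. Now
\begin{align*}
DM(r_\eps)\dx Q_\eps&=\dx^2Q_\eps-\tfrac13\dx(r_\eps Q_\eps)
+\tfrac13\Pi(Q_\eps\dx r_\eps),\\
w_\eps-J_\eps u&=\tfrac16\Pi\big(J_\eps(r^2)-r_\eps^2\big).
\end{align*}
Therefore
\[
\|DM(r_\eps)\dx Q_\eps\|_{H^{-2}}+\|w_\eps-J_\eps u\|_\infty
+\|w_\eps^2-(J_\eps u)^2\|_\infty\les\eps^{1/5}h^4 .
\]
Thus, almost surely, $f_\eps$ and $\dx(w_\eps^2-(J_\eps u)^2)$ tend to zero in
$L^1([0,T];H^{-2})$, and $\int_0^T\|\phi_\eps-\Pi\|_{\HS}^2\,dt\to0$. These
limits persist under \eqref{gal}, with $\Id$ in place of $\Pi$. Writing
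\eqref{approx} for $w_\eps$ in Duhamel form and letting $\eps\to0$, we obtain
\eqref{duhamel}. This completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
We recall the local result (\cite[Theorem 1 and Section 5]{Oh2}; see also
\cite[Section 3.3]{OQS}). Let $X^{s,b}$ and $X^{s,b}_{p,2}$ be defined by
measuring the sequence
$\jb n^s\|\jb{\lambda-n^3}^b\ft u(n,\lambda)\|_{L^2_\lambda}$ in $\ell^2$ and,
respectively, in the supremum of its dyadic $\ell^p$-norms. For
$\F_0$-measurable mean-zero data in $\bs$, there are a stopping time $\tau>0$
and a unique solution in
\[
C([0,\tau];\bs)\cap X^{s,\frac12-\delta}_{p,2}([0,\tau]).
\]
It is the limit in the second space of the solutions with smoothed data and
noise, and these are bounded in the first space. The maximal solution is
obtained by restarting, and its $\bs$-norm blows up if its lifespan $T_*$ is
finite.

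By H\"older's inequality,
$X^{s,\frac12-\delta}_{p,2}\subset X^{-\frac12-\delta,\frac12-\delta}
\subset L^2_tH^{-3/4}$. Hence Definition \ref{DEF}(b) holds for the local
solution, with $f_j=0$. Bourgain's embedding $X^{0,1/3}\subset L^4_{t,x}$
\cite{B93} shows that the primitive of the local solution lies in
$L^4_tW^{\frac12-\delta,4}_x\subset L^4_tL^\infty_x$. So (a) holds as well, and
the local solution is admissible. By Step 2, applied after each restart, the
maximal solution equals $u$ on $[0,T_*)$. Since $u\in C(\R_+;\bs)$, we conclude
that $T_*=\infty$.
\end{proof}

\end{document}
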